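\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}
\title[M\"obius in short arithmetic progressions]{A short proof of Wei's estimate for the M\"obius function in short arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wei's bound for the second moment of the M\"obius function in short arithmetic progressions, with the same rate and the same uniformity in the modulus. We quote only an upper bound sieve and classical facts about Dirichlet $L$-functions. In particular, the Matom\"aki--Radziwi\l\l\ theorem is not assumed. The ladder of prime ranges and exponents in its proof is replaced by a single threshold. As applications, we recover Wei's theorems on the disjointness of M\"obius from asymptotically periodic functions and rigid dynamical systems.

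\textsc{MSC classes}. 11N37, 37A44
\end{abstract}
\maketitle

\section{Introduction}
Write $\N=\{0,1,2,\ldots\}$, and let $\mu$ be the M\"obius function, with $\mu(0)=0$. We call $\mu$ \emph{disjoint} from a bounded sequence $a$ when $\sum_{n\le N}\mu(n)a(n)=o(N)$. For periodic $a$ this is a form of the prime number theorem in progressions. Sarnak \cite{Sar} proposed the following extension.

\begin{conjecture}[Sarnak]
If $\sigma$ is a continuous self-map of a compact metric space $Z$ and has topological entropy zero, then $\mu$ is disjoint from $n\mapsto g(\sigma^nz_0)$ for all $g\in C(Z)$ and $z_0\in Z$.
\end{conjecture}

\subsection{The M\"obius function in short arithmetic progressions}
Suppose that a sequence is almost unchanged by the shifts $k,2k,\ldots,hk$. To separate it from $\mu$, one needs cancellation in most of the sums $\mu(n+k)+\cdots+\mu(n+hk)$, where $k$ may be much larger than $h$. This is supplied by the main estimate of Wei \cite[Theorem 1.4]{Wei}, which we reprove here.

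\begin{theorem}\label{main}
For all integers $k\ge1$ and $h\ge3$,
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^{N}\Big|\sum_{l=1}^{h}\mu(n+kl)\Big|^2\ll\frac{k}{\varphi(k)}\,\frac{\log\log h}{\log h}\,h^2 .
\]
\end{theorem}

Here $\varphi$ is Euler's function. Implied constants are absolute unless subscripts show otherwise.

The case $k=1$ goes back to Matom\"aki and Radziwi\l\l\ \cite{MR}. Related results for progressions are due to Kanigowski, Lema\'nczyk and Radziwi\l\l\ \cite{KLR} and to Klurman, Mangerel and Ter\"av\"ainen \cite{KMT}. The argument of \cite{MR} uses a ladder of prime ranges $[P_j,Q_j]$, tied together by spacing conditions. Each range has its own exponent $\alpha_j$ and its own subdivision into short intervals. Wei carries this argument over to characters modulo $k$. That requires hybrid mean and large values theorems, a Hal\'asz inequality for primes, and several forms of Hal\'asz's theorem. Soundararajan's account \cite{Sou} is lighter, but it treats $k=1$ and saves only a factor $\log\log h$. The recent refinement by Menon \cite{Men} keeps the ladder. The two-point Chowla conjecture, whose proof appeared in 2026 \cite{OAI} (see also \cite{Lic}), gives the exact value $6h/\pi^2$ for the left side of Theorem \ref{main}. That route is far longer, and we make no use of it.

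Our proof sorts the characters $n\mapsto\chi(n)n^{it}$ by one number, namely the \emph{last} $v$ at which the inequality
\begin{equation}\label{idea}
\Big|\sum_{p\le v,\ p\nmid k}\chi(p)p^{it}\Big|\le v^{4/5}\log^7(v\sqrt h)
\end{equation}
fails. The failure at $v$ provides an amplifier, and the absence of later failures provides cancellation. The logarithm in \eqref{idea} pays for every loss in the amplification, so the exponent $4/5$ never has to change. Each value of $\log v$, rounded to an integer, is then treated on its own, and no ladder has to be built. There are two further savings. Partial summation replaces the subdivision into short intervals. Also, a suitable Cauchy weight in $t$ gives a mean value inequality from which the modulus has disappeared. Neither Hal\'asz's theorem nor his inequality for primes is needed.

Three ideas are taken from \cite{MR}: extracting a prime by Ramar\'e's identity, amplifying by a power of a large prime sum, and applying the Hal\'asz--Montgomery inequality on the sparse set that remains. The use of the Vinogradov--Korobov region on that set follows \cite{MRnote,Sou}. The passage from short sums to Dirichlet polynomials is a variant of Gallagher's \cite{Gal}, and the splitting according to $(n,k)$ is as in \cite{Wei}. We do not reprove the auxiliary estimate \cite[Proposition 6.1]{Wei} for general multiplicative functions, since our argument bypasses it.

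\subsection{Applications to asymptotically periodic functions and rigid dynamical systems}
Let $A$ be the shift on $l^\infty(\N)$, so that $Aa(n)=a(n+1)$. Each free ultrafilter $\xi\in\beta\N\setminus\N$ defines an $A$-invariant \emph{mean state}
\[
E_\xi(a)=\lim_{N\to\xi}\frac1N\sum_{n=0}^{N-1}a(n).
\]
We call a sequence of pairs of integers $h_j\ge3$, $n_j\ge1$ \emph{admissible} if
\[
\lim_{j\to\infty}\frac{n_j}{\varphi(n_j)}\frac{\log\log h_j}{\log h_j}=0.
\]
The next two results contain \cite[Theorems 1.5 and 1.11]{Wei}. The second extends \cite[Theorem 2.1]{KLR}.

\begin{theorem}\label{periodic}
Let $a\in l^\infty(\N)$. Assume that for each mean state $E$ some admissible sequence satisfies
\begin{equation}\label{ap}
\lim_{j\to\infty}\frac1{h_j}\sum_{l=1}^{h_j}E\big(|A^{ln_j}a-a|^2\big)=0.
\end{equation}
Then $\mu$ is disjoint from $a$, and
\begin{equation}\label{short}
\lim_{R\to\infty}\limsup_{N\to\infty}\frac1{NR}\sum_{n=1}^N\Big|\sum_{r=1}^R\mu(n+r)a(n+r)\Big|=0.
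\end{equation}
\end{theorem}

\begin{theorem}\label{rigid}
Let $\sigma$ be a continuous self-map of a compact metric space $Z$, and let $z_0\in Z$. Assume that for each weak* limit point $\nu$ of the measures $\frac1N\sum_{n<N}\delta_{\sigma^nz_0}$, the functions $g$ that satisfy
\begin{equation}\label{rig}
\lim_{j\to\infty}\frac1{h_j}\sum_{l=1}^{h_j}\|g\circ\sigma^{ln_j}-g\|_{L^2(\nu)}^2=0
\end{equation}
for some admissible sequence are dense in $C(Z)$. Then both conclusions of Theorem \ref{periodic} hold for $a(n)=g(\sigma^nz_0)$, for every $g\in C(Z)$.
\end{theorem}

Section \ref{prelim} records the quoted results and the notation. In Section \ref{secmain} we reduce Theorem \ref{main} to a bound for one Dirichlet polynomial, and in Section \ref{secapp} we deduce the applications. Appendix \ref{applem} contains three lemmas, which are combined in Appendix \ref{appprop} to prove that bound.

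\section{Preliminaries}\label{prelim}
We quote two classical results. The first is the upper bound sieve \cite[Theorem 3.6]{MV} together with Mertens' formula.

\begin{lemma}\label{sieve}
If $2\le P\le Q\le\sqrt X$, then $O(X\log P/\log Q)$ positive integers $n\le X$ have no prime factor in $(P,Q]$.
\end{lemma}

\begin{lemma}\label{zero}
Let $\chi$ be a character modulo $k$, let $C\ge1$, and let $x\ge2$. Then
\begin{align}
\sum_{n\le x}\mu(n)\chi(n)&\ll_k\frac{x}{\log^5x},\label{pnt}\\
\sum_{p\le x}\chi(p)p^{it}&\ll_{k,C}\frac{x}{\log^2x}\qquad\text{for }\log^3x\le|t|\le x^C.\label{vk}
\end{align}
\end{lemma}

Estimate \eqref{pnt} is the prime number theorem for a fixed modulus \cite[Section 11.3]{MV}. Estimate \eqref{vk} is the usual consequence of the Vinogradov--Korobov zero-free region \cite[Chapter 9]{Mon}; compare \cite[Section 2.2]{Sou} and \cite[Section 2.1]{Men}. Indeed, for large $x$ the function $(L'/L)(s-it,\chi)$ is holomorphic and $O_{k,C}(\log^2x)$ in the region $\operatorname{Re}s\ge1-(\log x)^{-3/4}$, $|\operatorname{Im}s|\le\frac12\log^3x$. Perron's formula therefore gives $\sum_{n\le x}\Lambda(n)\chi(n)n^{it}\ll_{k,C}x/\log x$, and \eqref{vk} follows by partial summation.

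Theorem \ref{main} is trivial for bounded $h$, so in proving it we assume that $h$ exceeds a large absolute constant. Fix $k$ and a divisor $q$ of $k$. Let $X$ be large in terms of $h$ and $k$, and put
\[
H=\sqrt h,\qquad\LL=\log H,\qquad T=\frac{X}{qH},\qquad f(n)=\mu(n)1_{(n,k)=1}.
\]
The symbol $o(1)$ refers to $X\to\infty$ with $h$ and $k$ fixed.

Let $\Omega$ be the set of pairs $\omega=(\chi,t)$, with $\chi$ a character modulo $q$ and $t$ real, and write $\omega(n)=\chi(n)n^{it}$. For measurable $U\subseteq\Omega$ define
\[
\|G\|_U^2=\frac1{HX\varphi(q)}\sum_{\chi\,(\mathrm{mod}\ q)}\int_{\{t:\,(\chi,t)\in U\}}|G(\chi,t)|^2\frac{T\,dt}{\pi(T^2+t^2)},
\]
and let $\|G\|=\|G\|_\Omega$. Note that
\begin{equation}\label{density}
\frac1{HX\varphi(q)}\cdot\frac{T}{\pi(T^2+t^2)}\asymp_{h,k}X^{-2}\qquad\text{for }|t|\le X.
\end{equation}
The Cauchy density $T/(\pi(T^2+t^2))$ has Fourier transform $e^{-T|y|}$. By orthogonality of characters, every finite sum satisfies
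\begin{equation}\label{kernel}
\Big\|\sum_na_n\omega(n)\Big\|^2=\frac1{HX}\sum_{\substack{m\equiv n\,(\mathrm{mod}\ q)\\(n,q)=1}}a_m\overline{a_n}\Big(\frac{\min(m,n)}{\max(m,n)}\Big)^T.
\end{equation}

\begin{lemma}\label{mvt}
Let $G(\omega)=\sum_{n\le N}a_n\omega(n)$ with $N\ge X/H$. Then
\begin{equation}\label{mean}
\|G\|^2\le\frac{3N}{X^2}\sum_{n\le N}|a_n|^2.
\end{equation}
If $N=X$ and all $|a_n|\le1$, then also $\|G\|^2_{\{|t|>X\}}\le6/H^2$.
\end{lemma}

\begin{proof}
For $m,n\le N$ the kernel in \eqref{kernel} is at most $e^{-T|m-n|/N}$. Its sum over $m\equiv n\pmod q$ is thus at most $1+2N/(qT)$, which is at most $3HN/X$. Now \eqref{mean} follows from $2|a_ma_n|\le|a_m|^2+|a_n|^2$.

For $|t|>X$ we have $\frac{T}{T^2+t^2}\le\frac2H\cdot\frac{X}{X^2+t^2}$. The same computation, with $X$ in place of $T$, bounds the contribution of these $t$ by $\frac1{HX}\cdot\frac2H\cdot3X$.
\end{proof}

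\section{Proof of Theorem \ref{main}}\label{secmain}
Put $c_n=f(n)(1-n/X)_+$, where $y_+=\max(y,0)$, and let
\[
F(\omega)=\sum_{n\le X}c_n\omega(n).
\]
Lemma \ref{mvt} gives $\|F\|^2\le3$. The following improvement is proved in Appendix \ref{appprop}.

\begin{proposition}\label{key}
We have $\displaystyle\limsup_{X\to\infty}\|F\|^2\ll\frac{\log\LL}{\LL}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For a residue class $b$ modulo $q$ and $y>0$, set
\[
G_b(y)=\sum_{\substack{m\le y\\m\equiv b\,(\mathrm{mod}\ q)}}c_m\Big(\frac my\Big)^T.
\]
For $y\le X$ we have $|G_b(y)|\le\sum_{i\ge0}e^{-i/H}\le1+H$. Integrating term by term, and using \eqref{kernel} for the second identity, we find
\begin{equation}\label{ident}
\sum_{\substack{m\le x\\m\equiv b\,(\mathrm{mod}\ q)}}c_m=G_b(x)+T\int_0^xG_b(y)\frac{dy}y,
\qquad
\sum_{b\,(\mathrm{mod}\ q)}\int_0^\infty|G_b(y)|^2\frac{dy}y=\frac{HX}{2T}\|F\|^2.
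\end{equation}
Let $X/4<n\le X/2$. Since $X$ is large, the first identity gives
\[
\Big(1-\frac nX\Big)\sum_{l=1}^hf(n+ql)=\sum_{l=1}^hc_{n+ql}+O(1)=T\int_n^{n+qh}G_n(y)\frac{dy}y+O(H).
\]
We square, apply the Cauchy--Schwarz inequality to the integral, and sum over $n$. A given $y$ lies in $(n,n+qh]$ for at most $h$ integers $n$ in each class modulo $q$. So the second identity in \eqref{ident} yields
\[
\sum_{X/4<n\le X/2}\Big|\sum_{l=1}^hf(n+ql)\Big|^2\ll T^2\cdot\frac{qh}X\cdot h\cdot\frac{HX}{T}\|F\|^2+XH^2=Xh^2\Big(\|F\|^2+\frac1h\Big).
\]
By Proposition \ref{key} and summation over dyadic ranges,
\begin{equation}\label{coprime}
\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Big|\sum_{l=1}^hf(n+ql)\Big|^2\ll\frac{\log\log h}{\log h}h^2\qquad\text{for every }q\mid k.
\end{equation}

Now suppose that $(n,k)=d$, and write $n=dm$ and $k=dq$. Then $m+ql$ is coprime to $q$, whence $\mu(n+kl)=\mu(d)f(m+ql)$. Therefore
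\[
\sum_{n\le N}\Big|\sum_{l=1}^h\mu(n+kl)\Big|^2\le\sum_{dq=k}\ \sum_{m\le N/d}\Big|\sum_{l=1}^hf(m+ql)\Big|^2.
\]
The theorem follows from \eqref{coprime} and the inequality $\sum_{d\mid k}1/d\le k/\varphi(k)$.
\end{proof}

\section{Proofs of Theorems \ref{periodic} and \ref{rigid}}\label{secapp}
For $a\in l^\infty(\N)$, $\xi\in\beta\N\setminus\N$ and an integer $R\ge1$, let
\[
\Phi_R(\xi,a)=E_\xi\Big(\Big|\frac1R\sum_{r=1}^RA^r(\mu a)\Big|\Big).
\]
Part (i) of the next lemma is essentially Wei's averaging argument. Part (ii) replaces the auxiliary product system in \cite[Section 8]{Wei}.

\begin{lemma}\label{transfer}
{\rm(i)} If \eqref{ap} holds for $E=E_\xi$ and some admissible sequence, then $\Phi_R(\xi,a)\to0$ as $R\to\infty$.

{\rm(ii)} If $\Phi_R(\xi,a)\to0$ for every $\xi$, then $\mu$ is disjoint from $a$ and \eqref{short} holds.
\end{lemma}

\begin{proof}
We may assume that $|a|\le1$. Shifting the range of $r$ by $lk$ changes at most $2lk$ terms. Averaging over $l\le h$ and using the invariance of $E_\xi$, we get for all $h,k\ge1$
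\begin{equation}\label{shift}
\Phi_R(\xi,a)\le E_\xi\Big(\Big|\frac1h\sum_{l=1}^hA^{lk}(\mu a)\Big|\Big)+\frac{2hk}R.
\end{equation}

(i) By the Cauchy--Schwarz inequality, the first term on the right is at most
\[
E_\xi\Big(\Big|\frac1h\sum_{l=1}^hA^{lk}\mu\Big|^2\Big)^{1/2}+\Big(\frac1h\sum_{l=1}^hE_\xi\big(|A^{lk}a-a|^2\big)\Big)^{1/2}.
\]
For $(h,k)=(h_j,n_j)$ this tends to $0$, by Theorem \ref{main} and \eqref{ap}. It remains to let $R\to\infty$ and then $j\to\infty$ in \eqref{shift}.

(ii) Let $\epsilon>0$. The open sets $\{\xi:\Phi_h(\xi,a)<\epsilon\}$, $h\ge1$, cover the compact space $\beta\N\setminus\N$, so finitely many of them do. By \eqref{shift} with $k=1$, we have $\sup_\xi\Phi_R(\xi,a)\le2\epsilon$ for all large $R$. This supremum equals the upper limit in \eqref{short}, so \eqref{short} holds. Finally, $|E_\xi(\mu a)|\le\Phi_R(\xi,a)$ for all $R$. Hence $E_\xi(\mu a)=0$ for every $\xi$, which is the asserted disjointness.
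\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
Apply the two parts of Lemma \ref{transfer} in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Write $a_g(n)=g(\sigma^nz_0)$. Fix $\xi$, and let $\nu$ be the weak* limit of $\frac1N\sum_{n<N}\delta_{\sigma^nz_0}$ along $\xi$. Then
\[
E_\xi\big(|A^ma_g-a_g|^2\big)=\|g\circ\sigma^m-g\|^2_{L^2(\nu)}
\]
for all $m\ge1$ and $g\in C(Z)$. By \eqref{rig} and Lemma \ref{transfer}(i), $\Phi_R(\xi,a_g)\to0$ for a dense set of $g$. This extends to every $g$, because $|\Phi_R(\xi,a_g)-\Phi_R(\xi,a_{g'})|\le\|g-g'\|_\infty$. As $\xi$ was arbitrary, Lemma \ref{transfer}(ii) applies.
\end{proof}

\appendix
\section{Lemmas on Dirichlet polynomials}\label{applem}
We return to the notation of Sections \ref{prelim} and \ref{secmain}. For $1\le u\le X$ and measurable $U\subseteq\Omega$, define
\[
S(u,\omega)=\sum_{p\le u}f(p)\omega(p),\qquad
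K_U(u)=\sup_{|b_m|\le1}\Big\|\sum_{m\le X/u}b_m\omega(m)\Big\|_U.
\]
The quantity $K_U(u)^2$ is increasing and subadditive in $U$. The first lemma combines Ramar\'e's identity with partial summation.

\begin{lemma}\label{factor}
Let $2\le P\le Q\le\sqrt X$. Suppose that
\[
|S(u,\omega)-S(P,\omega)|\,K_U(u)\le\eta\qquad\text{for all }\omega\in U\text{ and }P\le u\le Q.
\]
Then
\[
\|F\|_U^2\ll\frac{\log P}{\log Q}+\frac1P+(\eta\log Q)^2.
\]
\end{lemma}

\begin{proof}
Let $r(m)$ be the number of primes in $(P,Q]$ that divide $m$, and put
\[
b_m=\frac{f(m)}{1+r(m)},\qquad\widetilde f(n)=\sum_{\substack{pm=n\\P<p\le Q}}f(p)b_m.
\]
The last sum has $r(n)$ terms, and $1+r(m)\ge r(n)$ in each of them, so $|\widetilde f(n)|\le1$. Moreover $\widetilde f(n)=f(n)$ unless $r(n)=0$ or $p^2\mid n$ for some $p>P$. Define $\widetilde F$ like $F$, with $\widetilde f$ in place of $f$. Lemma \ref{sieve} and \eqref{mean} give
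\[
\|F-\widetilde F\|^2\ll\frac{\log P}{\log Q}+\frac1P.
\]
For $p\le Q$ we have
\[
\Big(1-\frac{pm}X\Big)_+=\Big(1-\frac{Qm}X\Big)_++\int_p^Q1_{m\le X/u}\,\frac{um}X\,\frac{du}u.
\]
With $D(u,\omega)=S(u,\omega)-S(P,\omega)$, it follows that
\[
\widetilde F(\omega)=D(Q,\omega)\sum_{m\le X/Q}b_m\Big(1-\frac{Qm}X\Big)\omega(m)+\int_P^QD(u,\omega)\sum_{m\le X/u}b_m\frac{um}X\,\omega(m)\,\frac{du}u.
\]
Both sums over $m$ have coefficients of modulus at most $1$. Minkowski's inequality now gives $\|\widetilde F\|_U\le\eta(1+\log Q)$.
\end{proof}

For an integer $v\ge2$, the set on which \eqref{idea} fails is
\[
U_v=\{\omega\in\Omega:|S(v,\omega)|>v^{4/5}\log^7(Hv)\}.
\]

\begin{lemma}\label{amplify}
If $v\le u\le X$ and $\log u\le\log^6(Hv)$, then
\[
K_{U_v}(u)\ll v\,u^{-4/5}\exp\Big(-\frac{\log u}{\log v}\Big).
\]
\end{lemma}

\begin{proof}
Put $\ell=\lceil\log u/\log v\rceil$, $V=v^\ell$ and $M=X/u$. Then $u\le V\le uv$ and $\ell\le3\log^6(Hv)$. Let $B(\omega)=\sum_{m\le M}b_m\omega(m)$ with $|b_m|\le1$.

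We first count the solutions of $am=a'm'$ with $a,a'\le V$ and $m,m'\le M$. Each has the form $(a,a',m,m')=(rx,sx,sy,ry)$ with $(r,s)=1$. There are at most $2d$ pairs $(r,s)$ with $\max(r,s)=d$, and each allows at most $VM/d^2$ pairs $(x,y)$. Summing over $d\le V$, we find at most $2VM(1+\log V)$ solutions.

The polynomial $S(v,\cdot)^\ell$ has length at most $V$ and coefficients of modulus at most $\ell!\le\ell^\ell$. Applying \eqref{mean} with $N=VM\ge X$, we obtain
\[
\|S(v,\cdot)^\ell B\|\ll\ell^\ell\,\frac Vu\sqrt{1+\log V}.
\]
On $U_v$ we have $|S(v,\omega)|^\ell\ge V^{4/5}\log^{7\ell}(Hv)$. Since $1+\log V\le\ell v$, this gives
\[
\|B\|_{U_v}\ll\frac{V^{1/5}}u\sqrt{\ell v}\,\Big(\frac{\ell}{\log^7(Hv)}\Big)^\ell\le v\,u^{-4/5}\sqrt\ell\,\Big(\frac3\LL\Big)^\ell\le v\,u^{-4/5}e^{-\ell},
\]
because $\LL$ is large.
\end{proof}

The last lemma is a weak form of the Hal\'asz--Montgomery inequality \cite[Chapter 7]{Mon}. We include the standard proof.

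\begin{lemma}\label{sparse}
Let $\mathcal T\subseteq[-X,X]$ have Lebesgue measure $|\mathcal T|$. Let $B(t)=\sum_{m\le M}b_mm^{it}$, where $1\le M\le X$ and $|b_m|\le1$. Then
\[
\int_{\mathcal T}|B(t)|^2dt\ll M\big(M+|\mathcal T|X^{0.51}\big).
\]
\end{lemma}

\begin{proof}
The integral is $I=\sum_{m\le M}b_m\int_{\mathcal T}\overline{B(t)}m^{it}dt$. Put $\Theta(\tau)=\sum_{m\ge1}e^{-m/M}m^{i\tau}$. By the Cauchy--Schwarz inequality and $2|B(t)B(t')|\le|B(t)|^2+|B(t')|^2$,
\[
I^2\ll M\sum_{m\ge1}e^{-m/M}\Big|\int_{\mathcal T}\overline{B(t)}m^{it}dt\Big|^2\le MI\sup_{t\in\mathcal T}\int_{\mathcal T}|\Theta(t-t')|\,dt'.
\]
In the formula $\Theta(\tau)=\frac1{2\pi i}\int_{(2)}\zeta(s-i\tau)\Gamma(s)M^sds$, move the contour to $\operatorname{Re}s=0.01$. The convexity bound $\zeta(0.01+iy)\ll(1+|y|)^{1/2}$ shows that
\[
\Theta(\tau)\ll M|\Gamma(1+i\tau)|+X^{0.51}\qquad\text{for }|\tau|\le2X.
\]
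The lemma follows, since $\Gamma(1+i\tau)$ is integrable.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{appprop}
Put $Y=X^{1/100}$. For $\omega\in\Omega$, let $v(\omega)$ be the largest integer $v\in[2,Y]$ with $\omega\in U_v$, and let $v(\omega)=1$ if there is none. Since $S(u,\omega)=S(\lfloor u\rfloor,\omega)$, maximality gives
\begin{equation}\label{after}
|S(u,\omega)|\le u^{4/5}\log^7(Hu)\qquad\text{for }v(\omega)+1\le u\le Y.
\end{equation}
The space $\Omega$ is the disjoint union of $W_0=\{\omega:v(\omega)=1\}$ and the sets
\[
W_j=\{\omega:v(\omega)\ge2,\ \ j-1<\log(Hv(\omega))\le j\},
\]
where $j$ runs over the integers greater than $\LL$. As $\LL$ is large, all such $j$ satisfy $100j^5\le(j-1)^6$. We apply Lemma \ref{factor} in three cases.

\medskip\noindent\textbf{Estimate on $W_0$.}
Take $P=\LL^{45}$ and $Q=H$. For $P\le u\le Q$, inequality \eqref{mean} gives $K_{W_0}(u)\ll1/u$, and \eqref{after} gives $S(u,\omega)-S(P,\omega)\ll u^{4/5}\LL^7$ on $W_0$. So Lemma \ref{factor} applies with $\eta\ll\LL^7P^{-1/5}=\LL^{-2}$, and
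\begin{equation}\label{case1}
\|F\|_{W_0}^2\ll\frac{\log\LL}{\LL}.
\end{equation}

\medskip\noindent\textbf{Estimate on $W_j$ for $j>\LL$ and $j^5\le\log Y$.}
Take $P=\exp(j^3)$ and $Q=\exp(j^5)\le Y$, and let $P\le u\le Q$. The set $W_j$ is covered by the sets $U_v$ with $v\le e^j$ and $\log(Hv)>j-1$. For each such $v$ we have $\log u\le j^5\le\log^6(Hv)$ and $\log u/\log v\ge j^2$. Summing the bound of Lemma \ref{amplify} over these $v$, we get
\[
K_{W_j}(u)\ll e^{2j-j^2}u^{-4/5}.
\]
By \eqref{after}, $S(u,\omega)-S(P,\omega)\ll u^{4/5}j^{35}$ on $W_j$. The powers of $u$ cancel, so Lemma \ref{factor} applies with $\eta\log Q\ll j^{40}e^{2j-j^2}\ll1/j$. It gives $\|F\|^2_{W_j}\ll j^{-2}$. Hence
\begin{equation}\label{case2}
\sum_{\substack{j>\LL\\j^5\le\log Y}}\|F\|_{W_j}^2\ll\frac1\LL.
\end{equation}

\medskip\noindent\textbf{Estimate on the remaining set.}
Let $W$ be the union of the $W_j$ with $j^5>\log Y$. For these $j$ we have $\log X<100j^5\le(j-1)^6$. So $W$ is covered by the sets $U_v$ with $v\le Y$ and $\log X\le\log^6(Hv)$. Lemma \ref{amplify} with $u=X$ bounds the norm of the constant function $1$ on each of them, and we obtain
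\[
\|1\|_W^2\ll Y^3X^{-8/5}.
\]
Let $W'$ be the part of $W$ where $\log^3X\le|t|\le X$. By \eqref{density}, for each $\chi$ the set $\{t:(\chi,t)\in W'\}$ has Lebesgue measure $O_{h,k}(X^{0.43})$. If $u\le Y$, then $X/u\ge X^{0.99}$, and so Lemma \ref{sparse} and \eqref{density} give
\[
K_{W'}(u)\ll_{h,k}1/u.
\]

Take $P=Y^{1/\LL}$ and $Q=Y$. We have $f\chi=\mu\chi'$, where $\chi'$ is the character modulo $k$ induced by $\chi$. For $\omega\in W'$ and $P\le u\le Q$, estimate \eqref{vk} with $C=100\LL$ therefore gives $S(u,\omega)\ll_{h,k}u/\log^2X$. Lemma \ref{factor} applies with $\eta\ll_{h,k}\log^{-2}X$, and
\begin{equation}\label{case3}
\|F\|_{W'}^2\ll\frac1\LL+o(1).
\end{equation}
The implied constant here is absolute, since $h$ and $k$ affect only the term $o(1)$.

On $W\setminus W'$ we have either $|t|>X$ or $|t|<\log^3X$. The first range contributes at most $6/H^2$ to $\|F\|^2$, by Lemma \ref{mvt}. In the second range, \eqref{pnt} and partial summation give
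\[
F(\omega)\ll_k\frac{(1+|t|)X}{\log^5X}\ll\frac X{\log^2X}.
\]
By \eqref{density}, this range contributes $O_{h,k}(1/\log X)$. Adding these two contributions to \eqref{case1}, \eqref{case2} and \eqref{case3} proves Proposition \ref{key}. \qed

\end{document}
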